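\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf\Large An Elementary Proof of the Localized Weighted Inequality
between Gagliardo and Sobolev Seminorms
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 26D10; Secondary 46E35, 42B25.
\endgraf \emph{Key words and phrases}. Gagliardo seminorm,
higher-order difference, Muckenhoupt weight, Taylor's formula.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
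\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Hu, Li, Yang, and Yuan bounded a localized higher-order Gagliardo
seminorm by a weighted Sobolev seminorm, with the optimal dependence on
the smoothness parameter. We give a short proof of their theorem from
Taylor's formula, two immediate bounds for a mean over a cube, and the
Vitali covering lemma. It uses neither the Sobolev embedding theorem, nor
Buckley's theorem, nor density in weighted Sobolev spaces. The $A_1$ and
$A_p$ cases become a single statement, in which the weight constant always
carries the optimal exponent $\frac1p$. In the $A_p$ case this improves
their bound.}
\end{minipage}
\end{center}

\section{Introduction}

Let $p\in[1,\infty)$ and let $Q\subset\R^n$ be a cube of edge length
$\ell(Q)$. A basic estimate of Bourgain, Brezis, and Mironescu \cite{BBM01}
compares the Gagliardo and Sobolev seminorms on $Q$: for any $s\in(0,1)$,
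\begin{align*}
(1-s)\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
\le C[\ell(Q)]^{(1-s)p}\int_Q|\nabla f(x)|^p\,dx,
\end{align*}
where $C$ depends only on $n$ and $p$. Versions with $A_1$-weights can be
found in \cite{HMPV,MPW}. Mohanta \cite{Moh} studied a localized seminorm
whose inner integral has its own exponent $q$. Hu, Li, Yang, and Yuan
\cite{HLYY} proved a weighted inequality for this seminorm with differences
of any order. They applied it to Muckenhoupt weights,
Gagliardo--Nirenberg inequalities, and Bourgain--Brezis--Mironescu
formulae. More recently, Lorist and Wagenaar \cite{LW} obtained two-weight
estimates for first-order differences on cubes by dyadic and sparse
domination. The aim of this article is to prove the main theorem of
\cite{HLYY} from first principles.

For $k\in\mathbb N$, $q\in[1,\infty)$, $s\in(0,1)$, $r\in(0,\infty)$, and
$x\in\R^n$, write
\begin{align*}
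\Delta_h^kf(x):=\sum_{j=0}^k(-1)^{k-j}\binom kjf(x+jh)
\quad\text{and}\quad
\D_{s,r}f(x):=\left[\int_{|h|<r}
\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh\right]^{\frac1q}.
\end{align*}
Let $\gamma_{p,q}:=1$ if $p=1$ and $\gamma_{p,q}:=\frac1q$ if
$p\in(1,\infty)$. The weight classes and the function spaces below are
recalled in Definition \ref{def}.

\begin{theorem}\label{thm}
Let $k\in\mathbb N$ and $p,q,\beta\in[1,\infty)$. Assume that either
$\beta<p$ or $\beta=p=1$, and that
\begin{align}\label{eq-range}
n\left(\frac\beta p-\frac1q\right)<k.
\end{align}
Then, for any $\omega\in A_\beta$, $s\in(0,1)$, $r\in(0,\infty)$, and
$f\in\dot W^{k,p}_\omega$,
\begin{align}\label{eq-main}
(1-s)^{\gamma_{p,q}}\left\|\D_{s,r}f\right\|_{L^p_\omega}
\le C[\omega]_{A_\beta}^{\frac1p}\,r^{(1-s)k}
\left\|\nabla^kf\right\|_{L^p_\omega},
\end{align}
where $C$ depends only on $n$, $k$, $p$, $q$, and $\beta$. The exponent
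$\frac1p$ on $[\omega]_{A_\beta}$ cannot be lowered.
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{HLYY}, which read as
follows. Here $p_\omega:=\inf\{\beta\in[1,\infty):\omega\in A_\beta\}$.

\begin{corollary}\label{cor}
Let $k\in\mathbb N$ and $p,q\in[1,\infty)$.
\begin{enumerate}[{\rm(i)}]
\item If $\omega\in A_1$ and $n(\frac1p-\frac1q)<k$, then \eqref{eq-main}
holds with the constant $C_{(n,k,p,q)}[\omega]_{A_1}^{1/p}$, and the
exponent $\frac1p$ is sharp.
\item If $p>1$, $\omega\in A_p$, and $n(\frac{p_\omega}p-\frac1q)<k$, then,
for some $\beta\in(p_\omega,p)$, \eqref{eq-main} holds with the constant
$C_{(n,k,p,q,\beta)}[\omega]_{A_\beta}^{\frac{\beta}{p(\beta-1)}}$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item We refer throughout to the corrected arXiv version of \cite{HLYY}.
That version also discusses, separately from its main theorem, the
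optimality of $\gamma_{p,q}$ and of the range of $q$. We do not revisit
those points.
\item In \cite[Remark 1.2(v)]{HLYY} it is left open whether the dependence
on the weight in Corollary \ref{cor}(ii) is sharp. By Theorem \ref{thm},
it is not: the best power of $[\omega]_{A_\beta}$ is $\frac1p$. For $k=1$,
see also the quantitative bounds in \cite{LW}, which include off-diagonal
and critical cases not considered here.
\end{enumerate}
\end{remark}

The idea of the proof is simple. Since $\Delta_h^k$ annihilates polynomials
of degree less than $k$, we may subtract from $f$ its Taylor polynomial at
any point $x+w$. We let $w$ range over the same cube as $h$. The remainder
involves only the values $|\nabla^kf|(x+ah+\tau w)$, with
$a=(1-\tau)j$, integrated against $\tau^{k-1}\,d\tau$. Compared with a mean
centered at $x$, averaging in $w$ alone loses $\tau^{-n}$, while averaging
in both $h$ and $w$ loses only a constant. An $L^q$-mean in $h$ is therefore
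controlled by a centered $L^u$-mean of $|\nabla^kf|$ with the loss
$\tau^{-n(\frac1u-\frac1q)}$. For $u$ close to $\frac p\beta$,
condition \eqref{eq-range} says precisely that $\tau^{k-1}\,d\tau$ absorbs
this loss.

In \cite{HLYY}, the corresponding step applies the Sobolev embedding theorem
of order $k$ to $h\mapsto\Delta_h^kf(x)$. The two resulting terms are then
estimated separately, one of them through an iterated integral formula for
$\Delta_h^k$. The rest of that proof quotes Buckley's bound \cite{Buc93}
and its $A_1$ counterpart, an approximation theorem in weighted Sobolev
spaces, and the $A_1$-constants of power weights. None of these is needed
below. In particular, sharpness is witnessed by a weight with only two
values.

Several ideas are borrowed. We keep from \cite{HLYY} the dyadic splitting
in $h$, the two ways of summing over the scales, and the use of a bump
function to test sharpness. Averaging Taylor's formula over its base point
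goes back to Sobolev; see \cite{DS80,BH93}. Lemmas \ref{lem-taylor} and
\ref{lem-mean} are a form, adapted to differences, of the classical
potential estimates in \cite[Lemmas 7.12 and 7.16]{GT}. Means over small
balls centered at $x+h$ are used for weak-type estimates of first-order
difference quotients in \cite{PSSY}. Lemma \ref{lem-weight} is standard:
its second part is Muckenhoupt's weak-type inequality \cite{Muc72} followed
by the Marcinkiewicz truncation. We include its proof to display the
constant.

All the proofs are given in Section \ref{sec-proof}.

Finally, we fix some notation. Cubes have edges parallel to the axes, $3Q$
is the concentric triple of $Q$, $\fint_Q:=\frac1{|Q|}\int_Q$, and
$\omega(E):=\int_E\omega$. For $t\in(0,\infty)$ and a measurable $g\ge0$,
let
\begin{align*}
Q_t:=(-t,t)^n,\qquad \M_tg(x):=\fint_{Q_t}g(x+w)\,dw,
\qquad\text{and}\qquad \M g:=\sup_{t>0}\M_tg.
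\end{align*}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending at most on $n$, $k$,
$p$, $q$, and $\beta$.

\section{Proofs of Theorem \ref{thm} and Corollary \ref{cor}}
\label{sec-proof}

We begin with the weights.

\begin{definition}\label{def}
Let $\beta,p\in[1,\infty)$, $k\in\mathbb N$, and let $\omega$ be locally
integrable and almost everywhere positive on $\R^n$.
\begin{enumerate}[{\rm(i)}]
\item We say that $\omega\in A_\beta$ if
\begin{align*}
[\omega]_{A_\beta}:=\sup_Q\left(\fint_Q\omega\right)
\left(\fint_Q\omega^{-\frac1{\beta-1}}\right)^{\beta-1}<\infty,
\end{align*}
where $Q$ runs over all cubes and the last factor means
$\|\omega^{-1}\|_{L^\infty(Q)}$ when $\beta=1$.
\item Let $\|g\|_{L^p_\omega}:=(\int_{\R^n}|g|^p\omega)^{1/p}$. The space
$\dot W^{k,p}_\omega$ consists of all $f\in L^1_{\rm loc}$ which have weak
derivatives of order $k$ and for which
$|\nabla^kf|:=(\sum_{|\alpha|=k}|\partial^\alpha f|^2)^{1/2}$ has finite
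$L^p_\omega$-norm. This norm is denoted by $\|\nabla^kf\|_{L^p_\omega}$.
\end{enumerate}
\end{definition}

By H\"older's inequality, the classes $A_\beta$ increase with $\beta$ and,
for any cube $Q$ and any measurable $G\ge0$,
\begin{align}\label{eq-Ap}
\omega(Q)\left(\fint_QG\right)^\beta\le[\omega]_{A_\beta}\int_QG^\beta\omega.
\end{align}
Taking $G\equiv1$ shows that $[\omega]_{A_\beta}\ge1$.

\begin{lemma}\label{lem-weight}
Let $G\ge0$ be measurable.
\begin{enumerate}[{\rm(i)}]
\item If $\omega\in A_1$ and $t\in(0,\infty)$, then
$\int_{\R^n}(\M_tG)\,\omega\le[\omega]_{A_1}\int_{\R^n}G\omega$.
\item If $1\le\beta<m<\infty$ and $\omega\in A_\beta$, then
$\int_{\R^n}(\M G)^m\omega\le C_{(n,m,\beta)}[\omega]_{A_\beta}
\int_{\R^n}G^m\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $\int(\M_tG)\,\omega=\int G\,\M_t\omega$ by Tonelli's
theorem and that $\M_t\omega\le[\omega]_{A_1}\omega$ almost everywhere.

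For (ii), let $\lambda>0$ and $G_\lambda:=G\mathbf 1_{\{G>\lambda\}}$. The
set $\{\M G>2\lambda\}$ is covered by open cubes on which the mean of
$G_\lambda$ exceeds $\lambda$. By the finite Vitali covering lemma, any
compact subset of it is covered by the triples of finitely many disjoint
such cubes $R_i$. Applying \eqref{eq-Ap} to $G_\lambda\mathbf 1_{R_i}$ on
$3R_i$ and summing over $i$, we obtain
\begin{align*}
\omega(\{\M G>2\lambda\})\le3^{n\beta}[\omega]_{A_\beta}\lambda^{-\beta}
\int_{\{G>\lambda\}}G^\beta\omega.
\end{align*}
Multiplying by $2^mm\lambda^{m-1}$ and integrating over
$\lambda\in(0,\infty)$ gives (ii) with
$C_{(n,m,\beta)}=\frac{2^m3^{n\beta}m}{m-\beta}$.
\end{proof}

The last assertion of Theorem \ref{thm} follows from the next proposition.

\begin{proposition}\label{pro-sharp}
Let $k\in\mathbb N$, $p,q,\beta\in[1,\infty)$, $s\in(0,1)$, and
$\theta\in\R$. If there is a constant $C$ such that
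$\|\D_{s,1}f\|_{L^p_\omega}\le C[\omega]_{A_\beta}^\theta
\|\nabla^kf\|_{L^p_\omega}$ for any $\omega\in A_\beta$ and
$f\in C_{\rm c}^\infty$, then $\theta\ge\frac1p$.
\end{proposition}

\begin{proof}
Take $f\in C_{\rm c}^\infty$ positive on $B:=\{|x|<\frac14\}$ and zero
elsewhere. If $\frac k2<|x|<\frac{3k}4$ and $x+kh\in B$, then $|h|<1$ and,
for $0\le j<k$,
\begin{align*}
|x+jh|\ge\left(1-\frac jk\right)|x|-\frac jk|x+kh|>\frac14.
\end{align*}
Hence $\Delta_h^kf(x)=f(x+kh)>0$, and so
$b:=\int_{\R^n\setminus B}(\D_{s,1}f)^p>0$. For $N\ge1$, let $\omega:=1$ on
$B$ and $\omega:=N$ elsewhere. Then $1\le[\omega]_{A_\beta}\le N$ and
$\|\nabla^kf\|_{L^p_\omega}=\|\nabla^kf\|_{L^p}$. Thus
$(Nb)^{1/p}\le CN^{\max\{\theta,0\}}\|\nabla^kf\|_{L^p}$, and we let
$N\to\infty$.
\end{proof}

Inequality \eqref{eq-main} rests on two unweighted lemmas. The first is
Taylor's formula, averaged over the base point.

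\begin{lemma}\label{lem-taylor}
Let $f\in L^1_{\rm loc}$ have weak derivatives of order $k$, let
$g:=|\nabla^kf|$, and let $t\in(0,\infty)$. Then, for almost every
$(x,h)\in\R^n\times Q_t$,
\begin{align}\label{eq-taylor}
\left|\Delta_h^kf(x)\right|\le C_{(n,k)}t^k\sum_{j=0}^k\int_0^1\tau^{k-1}
\M_{\tau t}g\bigl(x+(1-\tau)jh\bigr)\,d\tau.
\end{align}
\end{lemma}

\begin{proof}
Fix $h\in Q_t$ and suppose first that $f$ is smooth. For $w\in Q_t$, let
$P$ be the Taylor polynomial of $f$ of degree $k-1$ at $x+w$. Then
$\Delta_h^kf=\Delta_h^k(f-P)$ and, for $0\le j\le k$,
\begin{align*}
(f-P)(x+jh)=k\sum_{|\alpha|=k}\frac{(jh-w)^\alpha}{\alpha!}
\int_0^1\tau^{k-1}\partial^\alpha f\bigl(x+(1-\tau)jh+\tau w\bigr)\,d\tau.
\end{align*}
Since $|(jh-w)^\alpha|\le[(k+1)t]^k$, taking absolute values and averaging
over $w\in Q_t$ gives \eqref{eq-taylor}.

In general, the right-hand side of \eqref{eq-taylor} equals $\mu*g(x)$ for a
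finite positive measure $\mu$ with compact support, so it is locally
integrable in $x$. If $\eta_\epsilon\ge0$ is a standard mollifier, the
smooth case gives
$|\eta_\epsilon*\Delta_h^kf|\le\eta_\epsilon*(\mu*g)$. Letting
$\epsilon\to0$ yields \eqref{eq-taylor} for almost every $x$, and Fubini's
theorem completes the proof.
\end{proof}

The second lemma takes the place of the Sobolev embedding theorem.

\begin{lemma}\label{lem-mean}
Let $1\le u\le q<\infty$, $a\ge0$, $\tau,t>0$, and $c:=a+\tau$. Then, for
any measurable $g\ge0$ and any $x\in\R^n$,
\begin{align*}
\left\{\fint_{Q_t}\left[\M_{\tau t}g(x+ah)\right]^q\,dh\right\}^{\frac1q}
\le2^{\frac nq}\left(\frac c\tau\right)^{n(\frac1u-\frac1q)}
\left[\M_{ct}(g^u)(x)\right]^{\frac1u}.
\end{align*}
\end{lemma}

\begin{proof}
Let $L:=\M_{ct}(g^u)(x)$, which we may assume finite, and
\begin{align*}
H(h):=\fint_{Q_t}g^u(x+ah+\tau w)\,dw,\qquad h\in Q_t.
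\end{align*}
The points $x+ah+\tau w$ lie in $x+Q_{ct}$. For fixed $h$, they fill a
subcube of relative volume $(\tau/c)^n$. For fixed $w$, they fill a subcube
of relative volume $(a/c)^n$. Since $\max\{a,\tau\}\ge c/2$, averaging first
in the variable with the larger coefficient gives the second of the two
bounds
\begin{align*}
\sup_{Q_t}H\le\left(\frac c\tau\right)^nL
\qquad\text{and}\qquad\fint_{Q_t}H\le2^nL;
\end{align*}
the first comes from averaging in $w$. By H\"older's inequality,
$[\M_{\tau t}g(x+ah)]^q\le[H(h)]^{q/u}$, and
\begin{align*}
\fint_{Q_t}H^{\frac qu}\le\Bigl(\sup_{Q_t}H\Bigr)^{\frac qu-1}\fint_{Q_t}H
\le2^n\left(\frac c\tau\right)^{n(\frac qu-1)}L^{\frac qu}.
\end{align*}
Taking $q$-th roots proves the lemma.
\end{proof}

It remains to sum over the scales.

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{pro-sharp}, we only need to prove \eqref{eq-main}. If
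$p=1$, let $u:=1$. If $p>1$, use \eqref{eq-range} to choose
$u_0\in[1,\frac p\beta)$ with $n(\frac1{u_0}-\frac1q)<k$, and let
$u:=\min\{u_0,q\}$. In either case,
\begin{align*}
1\le u\le q\qquad\text{and}\qquad\delta:=n\left(\frac1u-\frac1q\right)<k.
\end{align*}
Write $g:=|\nabla^kf|$, $\sigma:=(1-s)k$, and $t_\nu:=2^{-\nu}r$ for
$\nu\ge0$. For $c>0$, define
\begin{align*}
S_c(x):=\left\{\sum_{\nu=0}^\infty t_\nu^{\sigma q}
\left[\M_{ct_\nu}(g^u)(x)\right]^{\frac qu}\right\}^{\frac1q}.
\end{align*}
Split $\{0<|h|<r\}$ into the shells
$\{t_{\nu+1}\le|h|<t_\nu\}\subset Q_{t_\nu}$. On each $Q_{t_\nu}$, apply
Lemma \ref{lem-taylor}, and then Lemma \ref{lem-mean} with $a:=(1-\tau)j$,
noting that $a+\tau\le k$. By Minkowski's integral inequality, for almost
every $x$,
\begin{align*}
\D_{s,r}f(x)
\lesssim\left[\sum_{\nu=0}^\infty t_\nu^{-skq}\fint_{Q_{t_\nu}}
\left|\Delta_h^kf(x)\right|^q\,dh\right]^{\frac1q}
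\lesssim\sum_{j=0}^k\int_0^1\tau^{k-1-\delta}S_{(1-\tau)j+\tau}(x)\,d\tau.
\end{align*}
Since $\delta<k$, taking $L^p_\omega$-norms gives
\begin{align}\label{eq-reduce}
\left\|\D_{s,r}f\right\|_{L^p_\omega}\lesssim\sup_{c>0}\|S_c\|_{L^p_\omega}.
\end{align}
We also note that $1-2^{-(1-s)}\ge\frac{1-s}2$, so that
$\sum_\nu t_\nu^{\sigma\kappa}\le\frac{2r^{\sigma\kappa}}{1-s}$ for any
$\kappa\ge1$.

\emph{Case 1: $p=1$.} Here $u=\beta=1$. Bounding the $\ell^q$-norm by the
$\ell^1$-norm and using Lemma \ref{lem-weight}(i), we find that
\begin{align*}
\|S_c\|_{L^1_\omega}\le\sum_{\nu=0}^\infty t_\nu^\sigma
\left\|\M_{ct_\nu}g\right\|_{L^1_\omega}
\le\frac{2r^\sigma}{1-s}[\omega]_{A_1}\|g\|_{L^1_\omega}.
\end{align*}

\emph{Case 2: $p>1$.} Bounding every mean by $\M(g^u)$ and using Lemma
\ref{lem-weight}(ii) with $m:=\frac pu>\beta$, we find that
\begin{align*}
\|S_c\|_{L^p_\omega}\le\left(\sum_{\nu=0}^\infty
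t_\nu^{\sigma q}\right)^{\frac1q}
\left\|[\M(g^u)]^{\frac1u}\right\|_{L^p_\omega}
\lesssim\frac{r^\sigma}{(1-s)^{\frac1q}}[\omega]_{A_\beta}^{\frac1p}
\|g\|_{L^p_\omega}.
\end{align*}
In both cases, \eqref{eq-main} now follows from \eqref{eq-reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is Theorem \ref{thm} with $\beta=1$. For (ii), the interval
$(p_\omega,p)$ is nonempty by the open property of Muckenhoupt classes: if
$p>1$, every $A_p$-weight belongs to $A_{p-\epsilon}$ for some
$\epsilon>0$ (see \cite[Corollary 7.6]{Duo01}). Choose $\beta$ in this
interval so close to $p_\omega$ that \eqref{eq-range} holds. Then
$\omega\in A_\beta$ and Theorem \ref{thm} applies. Finally,
$[\omega]_{A_\beta}^{1/p}\le[\omega]_{A_\beta}^{\frac\beta{p(\beta-1)}}$
because $[\omega]_{A_\beta}\ge1$.
\end{proof}

\end{document}
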